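\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Oe}{\Omega_\ee}
\newcommand{\tu}{\tilde u}
\newcommand{\tG}{\tilde G}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\EssSup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenisation of viscoelastic flows]{Homogenisation of Viscoelastic Flows in Porous Media at Finite Weissenberg Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

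\begin{abstract}
We derive the filtration law of a nonlinear viscoelastic fluid in a periodic porous medium, when the shear rate in the pores is comparable to the inverse relaxation time. No stress diffusion or other regularisation is added. The elastic stress survives in the limit, and Darcy's law is replaced by a hereditary law defined through a nonlinear cell problem. For creeping flows of integral fluids with a damped strain measure, such as the Doi--Edwards model with a solvent, we prove that the effective system is globally well posed and that the pore-scale flow converges to it at rate $\sqrt\ee$. This holds on every finite time interval and for forces of any size. For the Navier--Stokes--Oldroyd-B system we prove quantitative convergence of all dissipative solutions for as long as the effective stress is bounded, which is the case for all times if the force is below a threshold independent of the pore size.
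\end{abstract}

\maketitle

\section{Introduction}

\noindent
Polymer solutions are driven through porous materials in oil recovery, groundwater remediation and filtration. Experiments going back to Marshall and Metzner \cite{MM} show that their resistance to flow departs from Darcy's law once the molecules are deformed in the pores faster than they relax (see also \cite{BD}). The parameter that governs this effect is the Weissenberg number, the product of the relaxation time and the pore-scale shear rate. The purpose of this paper is to derive the macroscopic law when this number is of order one.

We consider a domain $\Oe\subset\RR^d$, $d\in\{2,3\}$, perforated by obstacles whose size and spacing are of order $\ee$. The velocity $u_\ee$, the pressure $p_\ee$ and the elastic stress $\tau_\ee$ satisfy
\begin{align}
\varrho(\partial_tu_\ee+u_\ee\cdot\nabla u_\ee)-\Delta u_\ee+\nabla p_\ee&=\Div\tau_\ee+\ee^{-1}f,\qquad \Div u_\ee=0,\qquad u_\ee|_{\partial\Oe}=0,\label{eq1}\\
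\tau_\ee(t)&=\int_0^\infty m(a)\,S\big(G_\ee(t,t-a)\big)\,da,\label{eq2}\\
(\partial_t+u_\ee\cdot\nabla)G_\ee(t,s)&=\nabla u_\ee\,G_\ee(t,s)\quad(t>s\ge0),\qquad G_\ee(s,s)=I.\label{eq3}
\end{align}
Here $G_\ee(t,s)$ is the deformation gradient between the times $s$ and $t$, $m$ is the memory kernel and $S$ is the strain measure. The constant $\varrho\ge0$ measures inertia. The fluid starts from rest: $G_\ee(t,s)=G_\ee(t,0)$ for $s<0$, and $u_\ee(0)=0$ if $\varrho>0$. The law \eqref{eq2} contains the separable K-BKZ fluids \cite{BKZ}, and among them the Oldroyd-B fluid. A force of size $\ee^{-1}$ produces velocities of order $\ee$ and velocity gradients of order one. The Weissenberg number is therefore set by the size of $f$ and does not tend to zero with $\ee$.

We show that $u_\ee/\ee$ converges weakly to a field $V$ with
\[
V=\mathcal K[f-\nabla P],\qquad \Div V=0 .
\]
The operator $\mathcal K$ acts on the time history of its argument. It is computed by solving the full viscoelastic problem in one periodicity cell.

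\subsection{An overview of filtration laws for viscous fluids}
Tartar \cite{Tartar} gave the first proof of Darcy's law for the Stokes equations. Allaire \cite{Allaire} extended it to connected solids, and Mikeli\'c \cite{Mikelic} to the evolutionary Navier--Stokes equations. In bounded domains the sharp error $O(\sqrt\ee)$ is due to Shen \cite{Shen}; Lozinski \cite{Lozinski} has recently obtained it under weaker hypotheses. Nonlinear filtration laws are known for Bingham fluids \cite{LSP} and for power-law and Carreau fluids \cite{BM,BGM}. In all these models the stress is determined by the present rate of strain, so the fluid has no elasticity.

\subsection{Homogenisation of viscoelastic fluids}
Khuzhayorov, Auriault and Royer \cite{KAR} used formal expansions to obtain a Darcy law with a frequency-dependent permeability for linear viscoelastic fluids, valid at low Deborah number. Mokhtari, Latch\'e, Quintard and Davit \cite{MLQD} proposed an upscaled model for highly dilute Oldroyd-B fluids.

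The closest rigorous work is that of Oschmann and Sauer \cite{OS}, who describe the homogenisation of viscoelastic fluids as previously open. They study an Oldroyd-type model regularised by a nonlinear stress diffusion. Using oscillating test functions and a relative energy, they prove convergence in regimes where the elastic stress disappears, so that the limit is the Newtonian Darcy law. To our knowledge, no convergence theorem was available for a nonlinear viscoelastic fluid without such a regularisation, or with an elastic stress that persists in the limit. Our results cover both situations.

\subsection{Difficulties at finite Weissenberg number and our contribution}
There are two obstacles. The first is that the equations give no uniform control of the oscillations of the stress from one cell to the next. Weak limits therefore do not identify the nonlinear terms. We instead compare the deformation gradients $G_\ee(t,s)$ directly with their two-scale counterparts, inside $\Oe$ and without extending them into the obstacles. For damped fluids we use a bounded distance between matrices. For the Oldroyd-B fluid we use Lodge's integral form \cite{Lodge}, in which the energy is quadratic, together with the relative energy method of Dafermos \cite{Dafermos}. Related notions of dissipative solution in elasticity and viscoelasticity appear in \cite{DST,Kalousek}.

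The second obstacle is the regularity of the effective system, which consists of a continuum of viscoelastic flows coupled by an elliptic equation for $P$. For a single flow with bounded stress, a logarithmic estimate of Beale--Kato--Majda type \cite{BKM} gives global regularity. This mechanism was used by Otto and Tzavaras \cite{OT} for rigid rods and by Chupin \cite{Chupin} for integral fluids. In our setting a bound for $\nabla P$ also requires regularity in the macroscopic variable $x$. Differentiating the cell problem in $x$ creates a term $\partial_xU\cdot\nabla_yG$, which the logarithmic estimate does not control. We remove this term by differentiating along a vector field that is transported by the cell flows, in the spirit of \cite{Chemin,Constantin}. The local theory uses Lagrangian variables, following Ebin and Marsden \cite{EM}.

\subsection*{Structure of the paper}
Section \ref{sec:main} contains the statements and Section \ref{sec:tools} some standard tools. The effective system is solved in Section \ref{sec:wp}, and correctors are built in Section \ref{sec:corr}. Convergence is proved in Section \ref{sec:damped} for damped fluids and in Section \ref{sec:OB} for the Oldroyd-B fluid. Two auxiliary results are proved in the appendices.

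\section{Main results}\label{sec:main}

\noindent
Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded smooth domain with outer normal $\nu$, and let $Q=(-\frac12,\frac12)^d$. The obstacle $O\subset Q$ is the closure of a nonempty smooth domain, and $Q\setminus O$ is connected. The fluid cell is $Y=\mathbb T^d\setminus O$, where $\mathbb T^d=\RR^d/\mathbb Z^d$; thus $\partial Y=\partial O$. We put
\[
\Oe=\Omega\setminus\bigcup_{k\in\mathcal I_\ee}\ee(k+O),\qquad \mathcal I_\ee=\{k\in\mathbb Z^d:\ \ee(k+\overline Q)\subset\Omega\}.
\]
Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\Div\tau)_i=\partial_j\tau_{ij}$, with summation over repeated indices. The norm and scalar product of $L^2(\Oe)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

Throughout the paper
\[
f\in C^\infty([0,\infty)\times\overline\Omega;\RR^d),\qquad 0\le m\in L^1(0,\infty),\qquad S\in C^\infty(SL(d);\RR^{d\times d}),
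\]
with $S(I)=0$ and $\beta:=\int_0^\infty m>0$. Two classes of fluids are of particular interest.

We call the fluid \emph{damped} if, for all $A\in SL(d)$ and all trace-free matrices $H$,
\begin{equation}\label{D}
|S(A)|\le C,\qquad |S'(A)[HA]|\le C|H|. \tag{D}
\end{equation}
Examples are the Doi--Edwards strain measure with independent alignment \cite{DE} and a Papanastasiou--Scriven--Macosko measure \cite{PSM}:
\[
S(A)=\frac1{|\mathbb S^{d-1}|}\int_{\mathbb S^{d-1}}\frac{A\theta\otimes A\theta}{|A\theta|^2}\,d\theta-\frac Id,
\qquad
S(A)=\frac{AA^T-I}{1+b(|A|^2-d)}\quad(b>0).
\]
For the first, the derivative of $n=A\theta/|A\theta|$ in the direction $HA$ is $Hn-(n\cdot Hn)n$. For the second, one uses $|AA^T|\le|A|^2$ and $|A|^2\ge d$ on $SL(d)$.

The \emph{Oldroyd-B} fluid corresponds to
\begin{equation}\label{OB}
m(a)=\beta e^{-a},\qquad S(A)=AA^T-I. \tag{OB}
\end{equation}
In this case the stress \eqref{eq2} is the solution of the usual differential law
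\begin{equation}\label{UCM}
\partial_t\tau+u\cdot\nabla\tau-\nabla u\,\tau-\tau\nabla u^T+\tau=\beta(\nabla u+\nabla u^T),\qquad\tau(0)=0 .
\end{equation}

\medskip
We now describe the limit. Given a history $F(t)\in\RR^d$, the \emph{cell problem} in $Y$ is
\begin{equation}\label{cell}
\left\{
\begin{aligned}
&-\Delta_yU+\nabla_y\pi=\Div_y\Sigma+F,\qquad \Div_yU=0,\qquad U|_{\partial Y}=0,\\
&\Sigma(t)=\int_0^\infty m(a)S\big(G(t,t-a)\big)\,da,\\
&(\partial_t+U\cdot\nabla_y)G(t,s)=\nabla_yU\,G(t,s),\qquad G(s,s)=I,
\end{aligned}
\right.
\end{equation}
with $G(t,s)=G(t,0)$ for $s<0$. Its flux is $\mathcal K[F](t)=\int_YU(t,y)\,dy$. The \emph{effective system} consists of one cell problem for every $x\in\Omega$, coupled by
\begin{equation}\label{macro}
F=f-\nabla P,\qquad V=\mathcal K[F],\qquad \Div V=0\ \text{ in }\Omega,\qquad V\cdot\nu=0\ \text{ on }\partial\Omega .
\end{equation}
All pressures have mean zero. A solution is called \emph{smooth} if the velocity and the pressures are continuous in time with values in the functions that are $C^\infty$ up to the boundary in all space variables.

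Let $w^i$ solve the Stokes problem in $Y$ with constant force $e_i$ and $w^i|_{\partial Y}=0$. The Newtonian permeability $K_{ij}=\int_Y\nabla w^i:\nabla w^j$ is symmetric and positive definite. Testing \eqref{cell} with $w^i$, and the equation for $w^i$ with $U$, gives
\begin{equation}\label{J}
\mathcal K[F]=KF-J,\qquad J_i=\int_Y\Sigma:\nabla w^i\,dy .
\end{equation}
Thus $J$ is the elastic correction to Darcy's law.

\begin{theorem}\label{thm:wp}
The system \eqref{cell}--\eqref{macro} has a unique smooth solution on a maximal interval $[0,T_*)$, with $T_*>0$. Moreover:
\begin{enumerate}[(i)]
\item If $T_*<\infty$, then $G(t,0)$ is unbounded on $[0,T_*)\times\Omega\times Y$.
\item Under \eqref{D}, $T_*=\infty$ for every $f$.
\item Under \eqref{OB}, $T_*<\infty$ is possible only if $\Sigma$ is unbounded on $[0,T_*)\times\Omega\times Y$. There is $\delta_0=\delta_0(\beta,\Omega,O)>0$ such that $T_*=\infty$ whenever $\sup_{t\ge0}\|f(t)\|_{H^{d+2}(\Omega)}\le\delta_0$.
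\end{enumerate}
\end{theorem}

For a function $h$ on $\Omega\times Y$ we extend $h$ by zero to $y\in O$ and write $h^\ee(x)=h(x,x/\ee)$. In the next two theorems $0<\ee\le\ee_0$, where $\ee_0\in(0,1)$ depends only on $\Omega$.

\begin{theorem}\label{thm:damped}
Assume \eqref{D} and $\varrho=0$. Then \eqref{eq1}--\eqref{eq3} has a unique global smooth solution. For every $T<\infty$ there is $C$, independent of $\ee$, such that for all $t\in[0,T]$
\[
\Big\|\frac{u_\ee}\ee-U^\ee\Big\|+\|\nabla u_\ee-(\nabla_yU)^\ee\|+\|\tau_\ee-\Sigma^\ee\|+\inf_{c\in\RR}\|\ee p_\ee-P-c\|\le C\sqrt\ee .
\]
\end{theorem}

For the Oldroyd-B fluid we do not assume that the pore-scale flow remains smooth. The energy bounds the stress only in $L^1$, so we allow it to be a measure. Fix $T>0$ and define measures in the variable $s\in[0,T]$ by
\[
\lambda=\delta_{s=0}+e^s\,ds,\qquad \mu_t=\beta e^{-t}\lambda|_{[0,t]} .
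\]
Then $\mu_t$ has mass $\beta$, and \eqref{eq2} becomes $\tau_\ee(t)=\int(G_\ee G_\ee^T-I)(t,s)\,d\mu_t(s)$. We set $G_\ee(t,s)=I$ for $s>t$, and
\[
\mathcal H=L^2([0,T]\times\Oe,\lambda\otimes dx;\RR^{d\times d}),\qquad
\mathcal V=\{\varphi\in W^{2,4}\cap H^1_0(\Oe;\RR^d):\Div\varphi=0\}\subset C^1(\overline\Oe;\RR^d).
\]
Let $\mathcal M$ be the space of finite symmetric matrix-valued measures on $\overline\Oe$, with the total variation norm. We write $\langle\cdot,\cdot\rangle$ for its pairing with continuous functions.

\begin{definition}\label{def}
A \emph{dissipative solution} of \eqref{eq1}--\eqref{eq3}, \eqref{OB} on $[0,T]$ consists of a divergence-free $u_\ee\in L^2(0,T;H^1_0(\Oe))$ with $\sqrt\varrho\,u_\ee\in L^\infty(0,T;L^2(\Oe))$, of $G_\ee\in L^\infty(0,T;\mathcal H)$ and of $\tau_\ee\in L^\infty_{w*}(0,T;\mathcal M)$, with the following properties.
\begin{enumerate}[(a)]
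\item For a.e.\ $t$, the measure $R(t)=\tau_\ee(t)-\int(G_\ee G_\ee^T-I)\,d\mu_t$ is positive semidefinite.
\item For every $\varphi\in C^1([0,T];\mathcal V)$ and a.e.\ $t$,
\[
\varrho(u_\ee,\varphi)(t)=\int_0^t\Big[\varrho(u_\ee,\partial_t\varphi+u_\ee\cdot\nabla\varphi)-(\nabla u_\ee,\nabla\varphi)-\langle\tau_\ee,\nabla\varphi\rangle+\ee^{-1}(f,\varphi)\Big]dr .
\]
\item For every matrix field $\psi(t,s,x)$ such that $\psi$, $\partial_t\psi$, $\nabla\psi$ are continuous on $\{0\le s\le t\le T\}\times\overline\Oe$, and for a.e.\ $t$,
\begin{multline*}
\int_{[0,t]}\big[(G_\ee,\psi)(t,s)-(I,\psi(s,s))\big]d\lambda(s)\\
=\int_0^t\!\!\int_{[0,r]}\big[(G_\ee,\partial_t\psi+u_\ee\cdot\nabla\psi)+(\nabla u_\ee G_\ee,\psi)\big](r,s)\,d\lambda(s)\,dr .
\end{multline*}
\item For a.e.\ $t$,
\[
\frac{e^t}2\Big(\varrho\|u_\ee\|^2+\langle\tau_\ee,I\rangle\Big)(t)\le\int_0^te^r\Big[\frac\varrho2\|u_\ee\|^2-\|\nabla u_\ee\|^2+\ee^{-1}(f,u_\ee)\Big]dr .
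\]
\end{enumerate}
\end{definition}

Every smooth solution is dissipative, with $R=0$ and equality in (d); see \eqref{energy}.

\begin{theorem}\label{thm:OB}
Assume \eqref{OB}.
\begin{enumerate}[(i)]
\item Dissipative solutions exist for every $\varrho\ge0$ and every $T<\infty$.
\item Let $T<T_*$ and $0\le\varrho\le\ee^{-2}$. Every dissipative solution on $[0,T]$ satisfies
\[
\int_0^T\Big(\Big\|\frac{u_\ee}\ee-U^\ee\Big\|^2+\|\nabla u_\ee-(\nabla_yU)^\ee\|^2\Big)dt+\EssSup_{t\in(0,T)}\|\tau_\ee-\Sigma^\ee\|_{\mathcal M}^2\le C(\ee+\varrho\ee^2),
\]
where $C$ does not depend on $\ee$, $\varrho$ or the solution.
\end{enumerate}
\end{theorem}

\begin{remark}
The quantity $\varrho\ee^2$ is the pore Reynolds number. We have $U^\ee\rightharpoonup\int_YU\,dy=V$. Hence, when $\varrho\ee^2\to0$, both theorems imply that the zero extension of $u_\ee/\ee$ converges to $V$ weakly in $L^2((0,T)\times\Omega)$. For bounded $\varrho$ the rate is the same as for a Newtonian fluid \cite{Shen}.
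\end{remark}

\begin{remark}
The law \eqref{macro} does not reduce to Darcy's. Suppose that $S'(I)[H]=c(H+H^T)$ with $c>0$, as in the three examples above, and take a constant force $F\ne0$. Then $U(0)=F_iw^i$, and $G(t,t-a)=I+\min(a,t)\nabla_yU(0)+o(t)$ uniformly in $a$. It follows that $\Sigma(t)=c\beta t(\nabla_yU(0)+\nabla_yU(0)^T)+o(t)$, and \eqref{J} gives
\[
\mathcal K[F](t)=(1-c\beta t)KF+o(t)\qquad(t\to0).
\]
So $\mathcal K$ has memory and $J$ is not zero. Under \eqref{D}, $J$ is bounded independently of $F$. A nonzero bounded map is not linear, so $\mathcal K$ is then not a linear law with memory either.
\end{remark}

\begin{remark}
The constants depend on $T$, and we make no claim about steady states or about times that grow as $\ee\to0$. The solvent viscosity is used throughout. For the Oldroyd-B fluid with a large force we do not decide whether $T_*$ is finite.
\end{remark}

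\section{Preliminary tools}\label{sec:tools}

\noindent
We use the Poincar\'e inequality of perforated domains \cite{Tartar,Mikelic}:
\begin{equation}\label{poincare}
\|\varphi\|\le C\ee\|\nabla\varphi\|,\qquad\varphi\in H^1_0(\Oe).
\end{equation}
The next lemma is a variant of Tartar's construction of a restriction operator.

\begin{lemma}\label{lem:ext}
Let $j\ge1$ and $1<q<\infty$. There is a bounded linear operator $\mathfrak E$ that extends divergence-free fields in $W^{j,q}(\mathring O)$ to divergence-free fields in $W^{j,q}_0(Q)$. Moreover, every $g\in L^2(\Oe)$ of mean zero can be written as $g=\Div\varphi$, with $\varphi\in H^1_0(\Oe)$ and $\|\nabla\varphi\|\le C\ee^{-1}\|g\|$.
\end{lemma}

\begin{proof}
First take a Sobolev extension in $W^{j,q}_0(Q)$. Its divergence vanishes on $O$, so it belongs to $W^{j-1,q}_0(Q\setminus O)$ and has mean zero. Bogovskii's operator \cite[Section III.3]{Galdi} gives a field in $W^{j,q}_0(Q\setminus O)$ with the same divergence, and we subtract it.

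For the second claim, extend $g$ by zero and solve $\Div\varphi_0=g$ with $\|\varphi_0\|_{H^1_0(\Omega)}\le C\|g\|$. In each perforated cell, subtract the rescaled extension, with $(j,q)=(1,2)$, of the restriction of $\varphi_0$ to the obstacle. Rescaling costs at most a factor $\ee^{-1}$.
\end{proof}

Let $D$ be $Y$ or $\Oe$, with $\ee$ fixed. We use the classical Sobolev and Schauder theory of the Stokes system in $D$ \cite{ADN,Galdi,GM}. In particular, the solution of
\begin{equation}\label{stokes}
-\Delta v+\nabla q=\Div g,\qquad\Div v=\kappa,\qquad v|_{\partial D}=0,\qquad \textstyle\int_Dq=\int_D\kappa=0,
\end{equation}
satisfies $\|\nabla v\|_{\mathcal X}+\|q\|_{\mathcal X}\le C(\|g\|_{\mathcal X}+\|\kappa\|_{\mathcal X})$ for $\mathcal X=W^{j,r}$ or $C^{j,\alpha}$, where $j\ge0$, $1<r<\infty$ and $0<\alpha<1$. On $\Omega$ we define $\mathcal Pg=\nabla P$ by
\[
\int_\Omega(K\nabla P-g)\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1(\Omega).
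\]
The operator $\mathcal P$ is bounded on the corresponding spaces over $\Omega$. By \eqref{J}, the coupling \eqref{macro} is equivalent to
\begin{equation}\label{F}
F=f-\mathcal P(Kf-J).
\end{equation}
From now on $\alpha=1/4$, so that $W^{1,4}\subset C^{0,\alpha}$ in dimension $d$. The following estimate is proved in Appendix \ref{app:log}.

\begin{lemma}\label{lem:log}
Let $\mathcal T$ be either $\mathcal P$ or the map $g\mapsto(\nabla v,q)$ defined by \eqref{stokes} with $\kappa=0$. Then
\[
\|\mathcal Tg\|_{L^\infty}\le C(1+\|g\|_{L^\infty})\log(e+\|g\|_{C^{0,\alpha}}).
\]
\end{lemma}

Finally we recall the tame estimate for superposition operators. Let $\mathcal C$ be a bounded subset of a Banach space. Let $\mathcal N$ be a smooth Banach-valued map, defined on the $\delta$-neighbourhood of $\mathcal C$ for some $\delta>0$, whose derivatives of each order $j\ge0$ are bounded there. For $z$ with values in $\mathcal C$, and $k\ge1$,
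\begin{equation}\label{tame}
\|\mathcal N(z)\|_{C^{k,\alpha}}\le C(1+\|z\|_{C^{k,\alpha}}).
\end{equation}
This follows from the chain rule and the interpolation inequalities for H\"older norms \cite[Appendix A]{Hormander}, which extend to Banach-valued functions by duality. Applying \eqref{tame} to $\mathcal N'$ shows that $z\mapsto\mathcal N(z)$ is Lipschitz in $C^{k,\alpha}$ on $C^{k,\alpha}$-bounded sets of such functions.

\section{Well-posedness of the effective system}\label{sec:wp}

\noindent
In this section $\nabla=\nabla_y$ for functions of $(x,y)$, and $D_t=\partial_t+U\cdot\nabla_y$.

\begin{proof}[Proof of Theorem \ref{thm:wp}]
The proof has five parts.
\begin{enumerate}[(a)]
\item We write the system as a differential equation with memory for the cell flows, and solve it locally.
\item Under \eqref{D}, we bound $F$ and $\nabla U$.
\item We bound the higher derivatives.
\item We deduce (i), (ii) and the continuation criterion in (iii).
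\item We treat small forces for the Oldroyd-B fluid.
\end{enumerate}

\smallskip\noindent
\emph{Part (a).} Fix $k\ge1$ and $l\ge3$. Let $E$ be the space of $C^{l,\alpha}(\overline Y)$ vector fields that vanish on $\partial Y$, and put
\[
\mathcal C_M=\{X\in\mathrm{id}+E:\ \|X-\mathrm{id}\|_E\le M,\ \det\nabla X\ge1/M\}.
\]
Each $X\in\mathcal C_M$ is a diffeomorphism of $\overline Y$. Indeed, its extension by the identity has degree one and positive Jacobian, so every point outside $\partial Y$ has exactly one preimage. Also, a uniform neighbourhood of $\mathcal C_M$ is contained in $\mathcal C_{2M}$.

For $X\in\mathcal C_M$, $\sigma\in C^{l-1,\alpha}$ and $g\in C^{l-2,\alpha}$, let $(U,\pi)$ solve the Stokes problem in $Y$ with force $\Div(\sigma\circ X^{-1})+g\circ X^{-1}$. Define $\Lambda(X)(\sigma,g)=U\circ X\in E$. With $A=\cof\nabla X$ and $\jmath=\det\nabla X$, the pair $(v,q)=(U,\pi)\circ X$ satisfies
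\[
-\Div\big((\jmath^{-1}\nabla v\,A^T-qI)A\big)=\Div(\sigma A)+\jmath g,\qquad A:\nabla v=0 .
\]
The left-hand sides define a linear operator from $E\times(C^{l-1,\alpha}/\RR)$ to $C^{l-2,\alpha}\times\{\kappa\in C^{l-1,\alpha}:\int\kappa=0\}$, which depends smoothly on $X$. By a change of variables and Schauder theory it is an isomorphism, with inverse bounded uniformly on $\mathcal C_M$. Hence $\Lambda$ and the associated pressure map are smooth in $X$, and their derivatives of each order are bounded on $\mathcal C_M$.

Extend $S$ to matrices of positive determinant as a function homogeneous of degree zero, and extend $w^i$ smoothly to $\mathbb T^d$. We consider the equation
\begin{equation}\label{ODE}
\partial_tX=\Lambda(X)(\sigma,F),\qquad X(t)=\mathrm{id}\quad(t\le0),
\end{equation}
where $F$ is given by \eqref{F} and
\[
\sigma(t)=\int_0^\infty m(a)S\big(\nabla X(t)\nabla X(t-a)^{-1}\big)da,\qquad J_i=\int_Y\sigma:(\nabla w^i)\circ X\,dy .
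\]
We seek $X(t)-\mathrm{id}$ in $\mathcal B=C^{k,\alpha}(\overline\Omega;E)$. By Section \ref{sec:tools}, the right-hand side of \eqref{ODE} is continuous in $t$. It is Lipschitz in the history of $X$, for the supremum norm in time, on histories that are bounded in $\mathcal B$ and take values in some $\mathcal C_M$. Picard iteration gives a unique maximal solution on an interval $[0,T_{k,l})$. It can be continued past any finite time up to which it stays bounded in $\mathcal B$ with values in some $\mathcal C_M$.

The field $U=\partial_tX\circ X^{-1}$ is divergence-free, so $\det\nabla X=1$. With
\begin{equation}\label{GX}
G(t,s)\circ X(t)=\nabla X(t)\nabla X(s)^{-1},\qquad\Sigma\circ X=\sigma,
\end{equation}
we obtain a solution of \eqref{cell}--\eqref{macro}. Conversely, the flow of any smooth solution solves \eqref{ODE}. This proves uniqueness.

\smallskip\noindent
\emph{Part (b).} Let $T\le T_{k,l}$ be finite. Assume that the inequalities \eqref{D} hold, with a fixed constant, at all the matrices $A=G(t,s,x,y)$ with $t<T$. Then $\Sigma$ and $J$ are bounded. Put
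\[
b(t)=1+\|F(t)\|_{L^\infty(\Omega)}+\|\nabla U(t)\|_{L^\infty(\Omega\times Y)}+\|\pi(t)\|_{L^\infty(\Omega\times Y)} .
\]

We begin with derivatives in $y$. The trace-free matrices $\Gamma_j=(\partial_{y_j}G)G^{-1}$ vanish for $t=s$ and satisfy
\[
D_t\Gamma_j=\partial_{y_j}\nabla U+\nabla U\,\Gamma_j-\Gamma_j\nabla U-(\partial_{y_j}U_i)\Gamma_i .
\]
Let $N_1(t)=\sup_{x,\,0\le s\le t}\|\Gamma(t,s,x)\|_{L^4(Y)}$. Since $\partial_{y_j}\Sigma=\int mS'(G)[\Gamma_jG]\,da$, condition \eqref{D} gives $\|\nabla\Sigma\|_{L^4(Y)}\le CN_1$. Hence $\|\nabla^2U\|_{L^4(Y)}\le C(b+N_1)$. The flow preserves volume, and integration along it yields
\begin{equation}\label{N1}
N_1(t)\le C\int_0^tb\,(1+N_1)\,dr .
\end{equation}

We turn to derivatives in $x$. Fix $i$ and set
\[
\xi=(\partial_{x_i}X)\circ X^{-1},\qquad Z=\partial_{x_i}+\xi\cdot\nabla_y,\qquad\Theta=(ZG)G^{-1}.
\]
Then $(Zh)\circ X=\partial_{x_i}(h\circ X)$ for every function $h$, so $Z$ commutes with $D_t$. Consequently
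\begin{equation}\label{Theta}
D_t\Theta=Z\nabla U+\nabla U\,\Theta-\Theta\nabla U,\qquad\Theta(s,s)=0,\qquad\tr\Theta=0 .
\end{equation}
By \eqref{GX} we have $\Theta(t,0)=\nabla\xi(t)$, and $\xi$ vanishes on $\partial Y$. Let $n(t,x)$ be the supremum of $\|\Theta(t,s,x)\|_{L^2(Y)}$ over $0\le s\le t$ and over $i$. Condition \eqref{D} and Poincar\'e's inequality give
\[
\|Z\Sigma\|_{L^2(Y)}+\|\xi\|_{H^1(Y)}\le Cn .
\]
Since $\partial_{x_i}J_j=\int_Y\big(Z\Sigma:\nabla w^j+\Sigma:(\xi\cdot\nabla)\nabla w^j\big)dy$, we get $|\nabla_xJ|\le Cn$. Put $N_2(t)=\|n(t)\|_{L^4(\Omega)}$. By \eqref{F},
\begin{equation}\label{FW}
\|J\|_{W^{1,4}(\Omega)}+\|F\|_{W^{1,4}(\Omega)}\le C(1+N_2).
\end{equation}

To estimate $Z\nabla U$, introduce the total stress $\Xi=\nabla U+\Sigma-\pi I$. For $\phi\in H^1_0(Y)$ independent of $x$, the Stokes equation reads
\[
\int_Y(\Xi\circ X):\big(\nabla\phi\,(\nabla X)^{-1}\big)=\int_YF\cdot\phi .
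\]
We differentiate in $x_i$ and change variables back, with $\psi=\phi\circ X^{-1}$. This gives
\[
\int_YZ\Xi:\nabla\psi=\int_Y\Xi:(\nabla\psi\nabla\xi)+\int_Y\partial_{x_i}F\cdot\psi\qquad\text{for all }\psi\in H^1_0(Y).
\]
Furthermore,
\[
Z\nabla U=\nabla(ZU)-\nabla U\nabla\xi,\qquad \Div_y(ZU)=\tr(\nabla U\nabla\xi),\qquad ZU|_{\partial Y}=0 .
\]
Thus $(ZU,Z\pi)$ solves a Stokes problem with prescribed divergence. Its $L^2$ estimate is
\[
\|Z\nabla U\|_{L^2(Y)}\le C\big(\|Z\Sigma\|_{L^2(Y)}+b\|\nabla\xi\|_{L^2(Y)}+|\nabla_xF|\big)\le C(bn+|\nabla_xF|).
\]
Now \eqref{Theta} gives $n(t,x)\le C\int_0^t(bn+|\nabla_xF|)\,dr$. Taking the norm in $L^4(\Omega)$ and using \eqref{FW}, we find
\begin{equation}\label{N2}
N_2(t)\le C\int_0^tb\,(1+N_2)\,dr .
\end{equation}

It remains to bound $b$. Lemma \ref{lem:log}, together with \eqref{F} and \eqref{FW}, gives $|F|\le C\log(e+N_2)$. The field $U$ is the sum of $F_iw^i$ and the solution of \eqref{stokes} with $g=\Sigma$ and $\kappa=0$, and $\pi$ splits in the same way. The same lemma therefore gives $|\nabla U|+|\pi|\le C|F|+C\log(e+N_1)$. With $N=e+N_1+N_2$, we conclude from \eqref{N1} and \eqref{N2} that
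\[
b\le C\log N,\qquad N(t)\le e+C\int_0^tN\log N\,dr .
\]
Hence $N$ and $b$ are bounded on $[0,T)$.

\smallskip\noindent
\emph{Part (c).} We keep the assumptions of Part (b). The bound for $b$ controls $\nabla X$ and its inverse. Since $\nabla X=G(t,0)\circ X$, the bound for $N_1$ then controls $X$ in $W^{2,4}(Y)\subset C^{1,\alpha}(\overline Y)$, uniformly in $(t,x)$.

Suppose that $X$ is uniformly bounded in $C^{j,\alpha}(\overline Y)$, with $1\le j<l$. Composition with $X$ and with $X^{-1}$ is then uniformly bounded on $C^{j,\alpha}$. Put $z(t)=\sup_{x,\,s\le t}\|\nabla X(s,x)\|_{C^{j,\alpha}}$. By \eqref{tame} in the variable $y$ and the Schauder estimate,
\[
\|\Sigma\|_{C^{j,\alpha}}+\|\nabla U\|_{C^{j,\alpha}}\le C(1+z).
\]
In $\partial_t\nabla X=(\nabla U\circ X)\nabla X$ both factors are bounded in $L^\infty$. The product estimate gives $z(t)\le C+C\int_0^t(1+z)\,dr$, so $z$ is bounded. By induction, $X$ takes its values in a fixed set $\mathcal C_M$.

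The triple $(X,\sigma,F)$ is now bounded pointwise in $(t,x)$. We apply \eqref{tame} in the variable $x$ to $\sigma$, $J$ and $\Lambda(X)(\sigma,F)$, and use that $\mathcal P$ is bounded on $C^{k,\alpha}(\overline\Omega)$. The result is
\[
\|\partial_tX(t)\|_{\mathcal B}\le C\Big(1+\sup_{s\le t}\|X(s)-\mathrm{id}\|_{\mathcal B}\Big).
\]
By Gronwall's lemma the solution stays bounded in $\mathcal B$. Hence $T<T_{k,l}$.

\smallskip\noindent
\emph{Part (d).} Suppose that $G(t,0)$ is bounded for $t<T$, where $T\le T_{k,l}$ is finite. By \eqref{GX}, all the matrices $G(t,s)$ lie in a compact subset of $SL(d)$. On such a set \eqref{D} holds for any smooth $S$, so $T<T_{k,l}$ by Parts (b) and (c). This criterion does not involve $(k,l)$. All the times $T_{k,l}$ are therefore equal to one time $T_*$, and the solution is smooth. This proves existence and (i).

Assertion (ii) follows directly from Parts (b) and (c). Under \eqref{OB}, the inequality $|G|^2\ge d$ gives $\tr\Sigma(t)\ge\beta e^{-t}(|G(t,0)|^2-d)$. So (i) implies the first statement of (iii).

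\smallskip\noindent
\emph{Part (e).} Assume \eqref{OB}, and let $\delta=\sup_t\|f(t)\|_{H^{d+2}}$. Write $\|\cdot\|_*$ for the norm of $H^{d+2}(\Omega\times Y)$. This space is an algebra contained in $W^{1,\infty}$. Since $\Div_yU=0$ and $U|_{\partial Y}=0$, the usual commutator estimate shows that, for a constant $\gamma$,
\begin{equation}\label{transport}
D_th+\gamma h=g\quad\Longrightarrow\quad\frac d{dt}\|h\|_*+\gamma\|h\|_*\le C\|U\|_*\|h\|_*+\|g\|_* .
\end{equation}

We do not assume that $\beta$ is small, so we first separate the linear part of the stress. Let $W$ solve $D_tW+W=\beta U$ with $W(0)=0$. It vanishes on $\partial Y$, and $\int_YW\,dy=\beta\int_0^te^{s-t}V(s)\,ds$. Set
\[
L=\nabla W,\qquad\kappa=\tr L,\qquad\Sigma'=\Sigma-L-L^T,\qquad B=U+W .
\]
From the equation for $W$ and from \eqref{UCM} for $\Sigma$ we obtain
\begin{align*}
D_tL+(1+\beta)L&=\beta\nabla B-L\nabla U,\qquad\qquad D_t\kappa+\kappa=-\tr(L\nabla U),\\
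D_t\Sigma'+\Sigma'&=\nabla U\,\Sigma+\Sigma\nabla U^T+L\nabla U+(L\nabla U)^T .
\end{align*}
The field $B$ satisfies
\[
-\Delta_yB+\nabla(\pi-\kappa)=\Div_y\Sigma'+F,\qquad\Div_yB=\kappa,\qquad B|_{\partial Y}=0 .
\]
Thus $B=F_iw^i+B'$, where $B'$ solves \eqref{stokes} with data $(\Sigma',\kappa)$. The mean $\int_YB\,dy$ is divergence-free in $\Omega$ and tangent to $\partial\Omega$, so $F=f-\mathcal P(Kf+\int_YB'\,dy)$. We apply the Stokes estimates to $B'$ and its $x$-derivatives, and then the estimate for $\mathcal P$. This gives
\[
\|\nabla B\|_*\le C(\delta+N_4),\qquad\text{where}\quad N_3=\|L\|_*,\quad N_4=\|\Sigma'\|_*+\|\kappa\|_* .
\]
Put $N_5=N_3+N_4$. Poincar\'e's inequality in $Y$ gives $\|U\|_*+\|\nabla U\|_*\le C(\delta+N_5)$. By \eqref{transport},
\[
\dot N_4+N_4\le C(\delta+N_5)N_5,\qquad \dot N_3+N_3\le C(\delta+N_4)+C(\delta+N_5)N_5 .
\]
The continuous function $\overline N(t)=\sup_{[0,t]}N_5$ therefore satisfies $\overline N(0)=0$ and $\overline N\le C_1\delta+C_1(\delta+\overline N)\overline N$, with $C_1$ independent of $t$. If $\delta$ is small, it follows that $\overline N\le2C_1\delta$ on $[0,T_*)$. Then $\Sigma$ is bounded, and $T_*=\infty$.
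\end{proof}

The same argument applies when there is no macroscopic variable.

\begin{prop}\label{prop:pore}
For continuous $F$, the cell problem \eqref{cell} has a unique maximal smooth solution. So does \eqref{eq1}--\eqref{eq3} for fixed $\ee$ and $\varrho=0$. Under \eqref{D} both solutions are global.
\end{prop}

\begin{proof}
Solve \eqref{ODE} in $E$ with $F$ prescribed. For the second problem, replace $Y$ by $\Oe$ and $F$ by $\ee^{-1}f(t,X)$. In Part (b) only \eqref{N1} is needed, and Lemma \ref{lem:log} gives $b\le C\log(e+N_1)$. The first two paragraphs of Part (c), and Part (d), are unchanged.
\end{proof}

\section{The correctors}\label{sec:corr}

\noindent
Fix $T<T_*$. From now on, constants may depend on the effective solution on $[0,T]$, but not on $\ee$ or $\varrho$. The field $\ee U^\ee$ is not divergence-free and does not vanish on $\partial\Omega$. We must correct it while keeping its gradient uniformly bounded.

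Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ where $\dist(x,\partial\Omega)\le2\ee$ and to $1$ where $\dist(x,\partial\Omega)\ge3\ee$, with $|\nabla^j\chi|\le C_j\ee^{-j}$. Since $\sqrt d<2$, every closed cell that meets the support of $\chi$ is perforated. Put
\[
L_\ee=\{x\in\Omega:\dist(x,\partial\Omega)<5\ee\},\qquad\omega_\ee=\ee+\mathbf 1_{L_\ee},\qquad\text{so that}\quad\|\omega_\ee\|\le C\sqrt\ee .
\]

\begin{lemma}\label{lem:u}
There is $\tu\in C([0,T];\mathcal V)$ such that, a.e.\ in $\Oe$,
\begin{equation}\label{uapp}
|\ee^{-1}\tu-U^\ee|+|\nabla\tu-(\nabla_yU)^\ee|\le C\omega_\ee .
\end{equation}
In particular $|\tu|\le C\ee$ and $|\nabla\tu|\le C$. Under \eqref{OB} we also have $\tu\in C^1([0,T];\mathcal V)$ and $|\partial_t\tu|\le C\ee$.
\end{lemma}

\begin{proof}
We use two antisymmetric matrix potentials. The zero extension of $U$ is Lipschitz and divergence-free on $\mathbb T^d$, and so are its $x$-derivatives. Hence
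\[
\Psi_{ij}=\partial_{y_j}\Delta_y^{-1}(U_i-V_i)-\partial_{y_i}\Delta_y^{-1}(U_j-V_j)
\]
satisfies $\Div_y\Psi=U-V$ on $\mathbb T^d$. All $x$-derivatives of $\Psi$ are bounded in $W^{2,4}(\mathbb T^d)$. By Sobolev embedding in $x$,
\begin{equation}\label{Psi}
\Big\|\sup_{x\in\Omega}|\nabla_x^i\nabla_y^j\Psi|\Big\|_{L^4(\mathbb T^d)}\le C_i\qquad(i\ge0,\ 0\le j\le2).
\end{equation}
We write $\Psi^\ee(x)=\Psi(x,x/\ee)$ on all of $\Omega$.

Next, the $(d-1)$-form $\iota_V\,dx$ is closed, and its pull-back to $\partial\Omega$ is zero. In a fixed collar of $\partial\Omega$, the homotopy formula along the normals gives a smooth primitive that vanishes on $\partial\Omega$. In other words, there is a smooth antisymmetric $\Phi$ in the collar with $\Div\Phi=V$ and $|\Phi|\le C\dist(\cdot,\partial\Omega)$. We choose $\ee_0$ so that the collar contains $L_\ee$.

The field
\[
V-\Div\big((1-\chi)\Phi\big)+\ee\Div(\chi\Psi^\ee)=\chi U^\ee+\zeta,\qquad \zeta:=(\Phi+\ee\Psi^\ee)\nabla\chi+\ee\chi(\Div_x\Psi)^\ee,
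\]
is divergence-free in $\Omega$. Since $U^\ee$ vanishes in the obstacles, $\zeta$ is divergence-free there. For $k\in\mathcal I_\ee$ let $\zeta_k(y)=\zeta(\ee(k+y))$, $y\in Q$. By \eqref{Psi} and the bound for $\Phi$, the norm $\|\zeta_k\|_{W^{2,4}(Q)}$ is at most $C\ee$ if $\chi=1$ on the cell. Otherwise it is at most $C$, and the cell lies in $L_\ee$.

Using Lemma \ref{lem:ext} with $(j,q)=(2,4)$, define
\[
\zeta'(x)=\sum_{k\in\mathcal I_\ee}\mathfrak E(\zeta_k|_{\mathring O})\Big(\frac x\ee-k\Big),\qquad\tu=\ee(\chi U^\ee+\zeta-\zeta').
\]
This field is divergence-free. It vanishes in the obstacles and near $\partial\Omega$, and it belongs to $W^{2,4}(\Oe)$. The embedding $W^{2,4}(Q)\subset C^1(\overline Q)$ gives $|\zeta-\zeta'|+\ee|\nabla(\zeta-\zeta')|\le C\omega_\ee$, and \eqref{uapp} follows.

The construction is linear in $U$ and does not involve time. Under \eqref{OB}, $\Sigma$ is $C^1$ in time by \eqref{UCM}. So is $U$, which is a linear function of $(f,\Sigma)$. Applying the construction to $\partial_tU$ proves the last assertion.
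\end{proof}

We approximate the deformation gradient by
\[
\tG(t,s)=I+\chi\big(G(t,s)^\ee-I\big).
\]
This function is smooth on $\overline\Oe$, and it equals $G^\ee$ outside $L_\ee$. Moreover $\tG(s,s)=I$.

\begin{lemma}\label{lem:cons}
The following estimates hold for $0\le s\le t\le T$.
\begin{enumerate}[(i)]
\item We have $|\tG|\le C$. For $u\in H^1_0(\Oe)$, the residual $g=\partial_t\tG+u\cdot\nabla\tG-\nabla\tu\,\tG$ satisfies
\[
\|g\|\le C\big(\sqrt\ee+\|\nabla(u-\tu)\|\big).
\]
\item For every $\varphi\in H^1_0(\Oe)$,
\[
\big|(\nabla\tu+\Sigma^\ee,\nabla\varphi)-(\ee^{-1}P+\pi^\ee,\Div\varphi)-\ee^{-1}(f,\varphi)\big|\le C\sqrt\ee\,\|\nabla\varphi\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $|\tG|+|\partial_t\tG|+\ee|\nabla\tG|\le C$. First take $u=\tu$. Then $g$ is bounded in $L_\ee$. Outside $L_\ee$, the equation for $G$ gives
\[
g=(\ee^{-1}\tu-U^\ee)\cdot(\nabla_yG)^\ee+\tu\cdot(\nabla_xG)^\ee-\big(\nabla\tu-(\nabla_yU)^\ee\big)G^\ee=O(\ee).
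\]
For general $u$ there is the additional term $(u-\tu)\cdot\nabla\tG$, which is estimated by \eqref{poincare}.

(ii) Recall that $\Xi=\nabla_yU+\Sigma-\pi I$. In $\Oe\cap\{\chi>0\}$ we have $-\Div(\Xi^\ee)=\ee^{-1}F-(\Div_x\Xi)^\ee$. Testing with $\chi\varphi$ gives
\[
(\chi\Xi^\ee,\nabla\varphi)-\ee^{-1}(F,\varphi)=-\big(\Xi^\ee\nabla\chi+\ee^{-1}(1-\chi)F+\chi(\Div_x\Xi)^\ee,\varphi\big).
\]
By \eqref{poincare}, the right-hand side is bounded in absolute value by $C\ee^{-1}\|\omega_\ee\|\|\varphi\|\le C\sqrt\ee\|\nabla\varphi\|$. To conclude, note that $(F,\varphi)=(f,\varphi)+(P,\Div\varphi)$ and $|\chi\Xi^\ee-(\nabla\tu+\Sigma^\ee-\pi^\ee I)|\le C\omega_\ee$.
\end{proof}

\section{The filtration law for damped fluids}\label{sec:damped}

\begin{proof}[Proof of Theorem \ref{thm:damped}]
Both the effective and the pore-scale solution are global, by Theorem \ref{thm:wp} and Proposition \ref{prop:pore}. We have no uniform bound for $G_\ee$, so we measure its distance from $\tG$ by a bounded function. Put
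\[
v=u_\ee-\tu,\qquad H=G_\ee-\tG,\qquad h=\frac{|H|^2}{1+|H|^2},\qquad\mathcal D(t)=\sup_{0\le s\le t}\int_{\Oe}h(t,s)\,dx .
\]
Outside $L_\ee$, the matrix $\tG=G^\ee$ lies in a fixed compact subset of $SL(d)$. Since $S$ is smooth and bounded, there we have
\[
|S(G_\ee)-S(G^\ee)|\le C\min(1,|H|)\le C\sqrt h .
\]
Inside $L_\ee$ both stresses are bounded. Therefore
\begin{equation}\label{tauerr}
\|\tau_\ee-\Sigma^\ee\|\le C\sqrt{\mathcal D+\ee}.
\end{equation}
Subtracting Lemma \ref{lem:cons}(ii) from the weak form of \eqref{eq1}, we find
\begin{equation}\label{diff}
\big|(\nabla v,\nabla\varphi)-(p_\ee-\ee^{-1}P-\pi^\ee,\Div\varphi)\big|\le C\sqrt{\mathcal D+\ee}\,\|\nabla\varphi\|,\qquad\varphi\in H^1_0(\Oe).
\end{equation}
The choice $\varphi=v$ gives
\begin{equation}\label{verr}
\|\nabla v\|^2\le C(\mathcal D+\ee).
\end{equation}

Let $g$ be the residual of Lemma \ref{lem:cons}(i) with $u=u_\ee$. By \eqref{eq3},
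\[
(\partial_t+u_\ee\cdot\nabla)H=\nabla v\,(H+\tG)+\nabla\tu\,H-g .
\]
Since $\tG$ and $\nabla\tu$ are bounded,
\[
(\partial_t+u_\ee\cdot\nabla)h\le C\,\frac{|H|(1+|H|)}{(1+|H|^2)^2}\,(|\nabla v|+|g|)+Ch\le C\big(h+|\nabla v|^2+|g|^2\big).
\]
We integrate over $(s,t)\times\Oe$ and use $h(s,s)=0$. By Lemma \ref{lem:cons}(i) and \eqref{verr}, we obtain $\mathcal D(t)\le C\int_0^t(\mathcal D+\ee)\,dr$. Hence $\mathcal D\le C\ee$. The estimates for the stress and the velocity now follow from \eqref{tauerr}, \eqref{verr}, \eqref{poincare} and \eqref{uapp}.

Finally, \eqref{diff} and the second assertion of Lemma \ref{lem:ext} give
\[
\inf_{c\in\RR}\|p_\ee-\ee^{-1}P-\pi^\ee-c\|\le C\ee^{-1/2}.
\]
We multiply by $\ee$ and use that $\pi$ is bounded.
\end{proof}

\section{Homogenisation of the Oldroyd-B system}\label{sec:OB}

\noindent
Part (i) of Theorem \ref{thm:OB} is proved in Appendix \ref{app:ex}.

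\begin{proof}[Proof of Theorem \ref{thm:OB}(ii)]
As before, let $v=u_\ee-\tu$ and $H=G_\ee-\tG$. In this proof $D_t=\partial_t+u_\ee\cdot\nabla$. The relative energy is
\[
\mathcal E(t)=\frac\varrho2\|v\|^2+\frac12\int\|H(t,s)\|^2\,d\mu_t(s)+\frac12\langle R(t),I\rangle .
\]
Its three terms are nonnegative, and $\mathcal E\in L^\infty(0,T)$. By the definition of $R$,
\begin{align*}
e^t\mathcal E={}&\frac{e^t}2\big(\varrho\|u_\ee\|^2+\langle\tau_\ee,I\rangle\big)-\varrho e^t(u_\ee,\tu)+\frac\varrho2e^t\|\tu\|^2\\
&-\beta\int_{[0,t]}\int_{\Oe}(G_\ee:\tG-d)\,dx\,d\lambda+\frac\beta2\int_{[0,t]}\int_{\Oe}(|\tG|^2-d)\,dx\,d\lambda .
\end{align*}
We apply Definition \ref{def}(d) to the first term, (b) with $\varphi=e^t\tu$ to the second, and (c) with $\psi=\tG$ to the fourth. The other two terms are differentiated in time, using $(\tu,u_\ee\cdot\nabla\tu)=(\tG,u_\ee\cdot\nabla\tG)=0$ and $\tG(s,s)=I$. For a.e.\ $t$ this gives
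\begin{equation}\label{REI}
e^t\mathcal E(t)\le\frac\varrho2\|\tu(0)\|^2+\int_0^te^r(I_1+I_2+I_3)\,dr,
\end{equation}
where
\begin{align*}
I_1&=\frac\varrho2\|v\|^2-\varrho(v,D_t\tu),\\
I_2&=-(\nabla u_\ee,\nabla v)+\langle\tau_\ee,\nabla\tu\rangle+\ee^{-1}(f,v),\\
I_3&=-\int\big[(H,D_t\tG)+(\nabla u_\ee G_\ee,\tG)\big]\,d\mu_r .
\end{align*}

By Lemma \ref{lem:u}, $|D_t\tu|\le C(\ee+|v|)$. Hence
\begin{equation}\label{I1}
I_1\le C(\mathcal E+\varrho\ee^2),\qquad\varrho\|\tu(0)\|^2\le C\varrho\ee^2 .
\end{equation}

The bounded fields $\Sigma^\ee$ and $\tilde\tau=\int(\tG\tG^T-I)\,d\mu_r$ agree outside $L_\ee$. Lemma \ref{lem:cons}(ii) with $\varphi=v$ therefore gives
\[
\ee^{-1}(f,v)\le(\nabla\tu+\tilde\tau,\nabla v)+C\sqrt\ee\|\nabla v\| .
\]
Since $\nabla v$ and $\nabla\tu$ are trace-free, it follows that
\[
I_2\le-\|\nabla v\|^2+C\sqrt\ee\|\nabla v\|+\langle R,\nabla\tu\rangle+\int\big[(G_\ee G_\ee^T,\nabla\tu)+(\tG\tG^T,\nabla v)\big]d\mu_r .
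\]
In $I_3$ we write $D_t\tG=\nabla\tu\,\tG+g$, with $g$ as in Lemma \ref{lem:cons}(i). The terms that are not quadratic in $(v,H)$ then cancel. Indeed, substituting $G_\ee=\tG+H$ and $u_\ee=\tu+v$ gives the pointwise identity
\[
G_\ee G_\ee^T:\nabla\tu+\tG\tG^T:\nabla v-H\tG^T:\nabla\tu-\tG G_\ee^T:\nabla u_\ee=HH^T:\nabla\tu-\tG H^T:\nabla v .
\]
Consequently
\[
I_2+I_3\le-\|\nabla v\|^2+C\sqrt\ee\|\nabla v\|+\langle R,\nabla\tu\rangle+\int\big[(HH^T,\nabla\tu)-(\tG H^T,\nabla v)-(H,g)\big]d\mu_r .
\]
The fields $\nabla\tu$ and $\tG$ are bounded, and $\|R\|_{\mathcal M}\le C\langle R,I\rangle$ because $R$ is positive semidefinite. Lemma \ref{lem:cons}(i) and Young's inequality give
\begin{equation}\label{I23}
I_2+I_3\le-\tfrac12\|\nabla v\|^2+C(\mathcal E+\ee).
\end{equation}

We insert \eqref{I1} and \eqref{I23} into \eqref{REI}. By Gronwall's lemma,
\[
\EssSup_{(0,T)}\mathcal E+\int_0^T\|\nabla v\|^2\,dt\le C(\ee+\varrho\ee^2).
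\]
The velocity estimates follow from \eqref{poincare} and \eqref{uapp}. For the stress we write
\[
\tau_\ee-\tilde\tau=R+\int(H\tG^T+\tG H^T+HH^T)\,d\mu_t .
\]
Thus $\|\tau_\ee-\Sigma^\ee\|_{\mathcal M}\le C(\sqrt{\mathcal E}+\mathcal E+\ee)$. Since $\ee+\varrho\ee^2\le2$, this completes the proof.
\end{proof}

\appendix

\section{The logarithmic estimate}\label{app:log}

\begin{proof}[Proof of Lemma \ref{lem:log}]
Let $D$ be the domain on which $\mathcal T$ acts. We use that $\mathcal T$ is bounded on $L^2(D)$, together with the interior and boundary Schauder estimates (for the Stokes system see \cite{GM}). These give $r_0>0$ such that, for $x\in\overline D$, $r\le r_0$ and $D_r=D\cap B_r(x)$,
\begin{equation}\label{local}
|\mathcal Tg(x)|\le C\Big(r^{-d/2}\|\mathcal Tg\|_{L^2(D_r)}+\|g\|_{L^\infty(D_r)}+r^\alpha[g]_{C^{0,\alpha}(D_r)}\Big).
\end{equation}
Fix $x$ and an integer $N\ge1$, and put $r_j=2^{-j}r_0$. Choose a smooth nonnegative partition of unity $1=\theta_0+\dots+\theta_N$ with these properties: $\theta_j$ vanishes on $B_{r_j}(x)$ for $j<N$; $\theta_j$ is supported in $B_{4r_j}(x)$ for $j>0$; and $|\nabla\theta_N|\le C/r_N$. Then
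\[
\|\mathcal T(\theta_jg)\|_{L^2(D)}\le Cr_j^{d/2}\|g\|_{L^\infty}\qquad(0\le j\le N).
\]
We apply \eqref{local} to $\theta_jg$ with $r=r_j$ and sum over $j$. This gives
\[
|\mathcal Tg(x)|\le C(N+1)\|g\|_{L^\infty}+C2^{-N\alpha}\|g\|_{C^{0,\alpha}} .
\]
It remains to take for $N$ the least integer with $2^{N\alpha}\ge e+\|g\|_{C^{0,\alpha}}$.
\end{proof}

\section{Existence of dissipative solutions}\label{app:ex}

\begin{proof}[Proof of Theorem \ref{thm:OB}(i)]
Here $\ee$ and $\varrho$ are fixed. Smooth fields are dense in $\mathcal V$: each element of $\mathcal V$ solves a Stokes problem with force in $L^4$, and this force can be approximated by smooth ones. Choose increasing finite-dimensional spaces $\mathcal V_n$ of smooth fields whose union is dense in $\mathcal V$.

We seek $u_n(t)\in\mathcal V_n$ that satisfies \eqref{eq1} when tested against $\mathcal V_n$, with $G_n$ and $\tau_n$ determined exactly by \eqref{eq2}--\eqref{eq3}. The stress is a locally Lipschitz function of the history of $u_n$ in $L^1(0,t;\mathcal V_n)$. Picard iteration therefore gives a local solution, both for $\varrho>0$ and for $\varrho=0$. Testing with $u_n$ and taking the trace in \eqref{UCM}, we obtain
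\begin{equation}\label{energy}
\frac12\frac d{dt}\Big(\varrho\|u_n\|^2+\int_{\Oe}\tr\tau_n\Big)+\|\nabla u_n\|^2+\frac12\int_{\Oe}\tr\tau_n=\ee^{-1}(f,u_n).
\end{equation}
Since $\det G_n=1$, we have $\tr\tau_n\ge0$. Also $\tau_n+\beta I$ is positive semidefinite. So \eqref{energy} bounds
\[
u_n\text{ in }L^2(0,T;H^1_0),\quad\sqrt\varrho\,u_n\text{ in }L^\infty(0,T;L^2),\quad\tau_n\text{ in }L^\infty(0,T;L^1),\quad G_n\text{ in }L^\infty(0,T;\mathcal H),
\]
uniformly in $n$. All norms on $\mathcal V_n$ are equivalent, so for fixed $n$ the flow of $u_n$ stays smooth and the solution extends to $[0,T]$. It satisfies Definition \ref{def}(c), and (d) with equality.

Along a subsequence, $u_n\rightharpoonup u_\ee$ in $L^2(0,T;H^1_0)$ and $\tau_n\to\tau_\ee$ weakly-$*$ in $L^\infty_{w*}(0,T;\mathcal M)$. For smooth $\psi(s,x)$, equation \eqref{eq3} bounds the derivative of $t\mapsto(G_n(t),\psi)_{\mathcal H}$ in $L^2(0,T)$. By the Arzel\`a--Ascoli theorem we may assume that $G_n(t)\rightharpoonup G_\ee(t)$ in $\mathcal H$ for every $t$. If $\varrho>0$, the momentum equation gives in the same way $u_n(t)\rightharpoonup u_\ee(t)$ in $L^2$ for every $t$. Interpolation between $H^{-1}$ and $H^1_0$ then gives strong convergence in $L^2((0,T)\times\Oe)$.

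These convergences yield (b), first for test functions with values in some $\mathcal V_n$ and then by density. They also yield (d), by integration against a nonnegative function of time and weak lower semicontinuity. For $\eta\in\RR^d$ and continuous $\phi\ge0$, the functional
\[
A\longmapsto\int_0^T\!\!\int\!\!\int_{\Oe}\phi(t,x)\,|A(t,s,x)^T\eta|^2\,dx\,d\mu_t(s)\,dt
\]
is weakly lower semicontinuous on $L^2(0,T;\mathcal H)$. This proves (a).

It remains to pass to the limit in the products in (c). By the Piola identity the columns of $G_n$ are divergence-free, and hence so are those of $G_\ee$. Therefore
\[
(\nabla u_nG_n,\psi)=-\int_{\Oe}(u_n)_i(G_n)_{kj}\,\partial_k\psi_{ij}\,dx,
\]
and the same identity holds for $(u_\ee,G_\ee)$. Both products are thus sums of terms
\[
\int_0^t\big((u_n)_i,g_n\big)\,dr,\qquad g_n(r,x)=\int_{[0,r]}\theta(r,s,x)\,(G_n)_{kj}(r,s,x)\,d\lambda(s),
\]
with $\theta$ continuous. For every $r$, the sequence $g_n(r)$ converges weakly in $L^2(\Oe)$, hence strongly in $H^{-1}(\Oe)$. It is uniformly bounded in $L^2(\Oe)$, so it converges strongly in $L^2(0,T;H^{-1}(\Oe))$. Together with the weak convergence of $u_n$ in $L^2(0,T;H^1_0)$, this gives (c).
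\end{proof}

\end{document}
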